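\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture}{Conjecture}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\D}{\mathbb D}
\newcommand{\M}{\mathcal M}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[The Robin Laplacian with perimeter scaling]{The Robin Laplacian with perimeter scaling --- boxes, cones and balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The first Robin eigenvalue is minimized under volume normalization, with the Robin parameter $\alpha$ scaled by surface area. Among rectangular boxes the cube is the unique minimizer, in every dimension and for every $\alpha\neq0$. This answers a question of Laugesen, who treated rectangles.

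The conjecture of Freitas and Laugesen that the disk is minimal among convex planar domains is disproved for every nonzero $\alpha<2\pi(j_{1,1}')^2\simeq21.3$, and proved for all sufficiently large $\alpha$. The infimum is $-\infty$ when $\alpha<0$, equals $\alpha/2$ when $0<\alpha\le20.1$, and is determined to within a factor $7/8$ for the remaining values. The same three regimes (unboundedness, collapse, and minimality of the ball) occur in all dimensions.
\end{abstract}

\maketitle

\section{\bf Introduction}

Sharp lower bounds are proved for the first eigenvalue $\lambda_1(\Omega;\beta)$ of the Robin problem
\[
-\Delta u=\lambda u\quad\text{in }\Omega,\qquad
\frac{\partial u}{\partial\nu}+\beta u=0\quad\text{on }\partial\Omega,
\]
when the product of $\beta$ with the size of the boundary is prescribed. For fixed $\beta>0$ and fixed volume, the ball minimizes $\lambda_1$ by work of Bossel \cite{B} and Daners \cite{D}. Dividing the parameter by the perimeter favors all competitors of the ball, and so leads to a more demanding problem.

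Let $\Omega\subset\R^n$, $n\ge2$, have volume $V$ and surface area $S$. Following Freitas and Laugesen \cite{FL}, consider the scale invariant quantity
\[
\Lambda(\Omega;\alpha)=\lambda_1\big(\Omega;\alpha V^{1-2/n}/S\big)\,V^{2/n},\qquad\alpha\in\R.
\]
In the plane it equals $\lambda_1(\Omega;\alpha/L)A$, where $A$ is area and $L$ is perimeter. Laugesen \cite[Theorem 3.2]{L} proved that the square minimizes $\Lambda$ among rectangles for every $\alpha\ne0$. He left two extensions open: whether the cube is minimal among boxes in higher dimensions, and whether the disk is minimal among convex planar domains for every $\alpha$. The second is \cite[Conjecture D]{L} and also \cite[Conjecture 1]{FL}.

\subsection*{Overview of results}
Write $\B$ for the unit ball and $\D$ for the unit disk. We establish:
\begin{itemize}
\item minimality of the cube among boxes, for all $n$ and all $\alpha\neq0$ (Theorem~\ref{box});
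\item failure of the disk conjecture for every nonzero $\alpha<\alpha_*\simeq21.3$ (Theorem~\ref{cones});
\item the sharp bound $\Lambda\ge\alpha/n$ for convex domains on an explicit interval of parameters, which in the plane is $0<\alpha\le32\pi/5\simeq20.1$ (Theorem~\ref{small});
\item minimality of the ball among convex domains for all large $\alpha$, in every dimension (Theorem~\ref{large});
\item comparisons with the ball for intermediate parameters, which locate the planar infimum to within a factor $7/8$ (Theorem~\ref{all} and Corollary~\ref{seven}).
\end{itemize}
The exact planar infimum for intermediate $\alpha$ is not obtained. A formula for it is conjectured at the end of Section~\ref{convex}.

Most related work keeps the Robin parameter fixed. In that setting the cube minimizes among boxes when $\beta>0$, by Freitas and Kennedy \cite{FK} in the plane and Keady and Wiwatanapataphee \cite{KW} in general. Regular polygons were recently compared by Chen and Cheng \cite{CC}, and geometric bounds on convex sets were given by Barbato, Masiello and Sannipoli \cite{BMS}. A different conjecture from \cite{L}, on monotonicity of the spectral ratio, has been disproved by Dai and Sun \cite{DS}.

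Results are stated in the next two sections. Section~\ref{lemmas} collects the lemmas and Section~\ref{proofs} contains the main proofs.

\section{\bf Optimal rectangular boxes}

\begin{theorem}[Minimizing the first eigenvalue on boxes, with surface area scaling]\label{box}
Let $n\ge2$ and $\alpha\ne0$. The cube is the unique minimizer of $\Lambda(\mathcal B;\alpha)$ among rectangular boxes $\mathcal B\subset\R^n$.
\end{theorem}

This is the stronger of the two generalizations requested after \cite[Theorem 3.2]{L}. The other one turns out to depend on the sign of $\alpha$.

\begin{corollary}[Scaling by surface area alone]\label{pure}
If $\alpha>0$ then the cube is the unique minimizer of $\lambda_1(\mathcal B;\alpha/S^{1/(n-1)})V^{2/n}$ among boxes. If $\alpha<0$ and $n\ge3$ then this quantity is unbounded below.
\end{corollary}

\section{\bf Optimal convex domains}\label{convex}

Let $\omega=|\B|$, and define
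\[
\M_n(\alpha)=\inf\{\Lambda(\Omega;\alpha):\Omega\subset\R^n\text{ a bounded convex domain}\}.
\]

\subsection*{Small parameters}
Boxes hide the worst way in which a convex domain can degenerate. As in Makai's inequalities for the Dirichlet problem \cite{M}, one should test flattened cones, which in the plane we take to be thin rhombi. Let $j_{1,1}'\simeq1.8412$ be the first positive zero of $J_1'$, and put
\[
\alpha_*=2\pi(j_{1,1}')^2\simeq21.30.
\]

\begin{theorem}[Flattened cones defeat the ball]\label{cones}
If $\alpha<0$ then $\M_n(\alpha)=-\infty$, and if $\alpha>0$ then $\M_n(\alpha)\le\alpha/n$. Consequently the disk does not minimize $\Lambda$ among convex planar domains for any nonzero $\alpha<\alpha_*$.
\end{theorem}

For small $|\alpha|$ the square is already a counterexample. Its value is $\alpha-\alpha^2/24+O(\alpha^3)$, while the disk gives $\alpha-\alpha^2/(8\pi)+O(\alpha^3)$.

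\begin{theorem}[Sharp lower bound for small parameters]\label{small}
Let $\alpha_1=32\pi/5$ if $n=2$, and $\alpha_1=n\omega^{2/n}/2$ if $n\ge3$. Then
\[
\M_n(\alpha)=\alpha/n,\qquad0<\alpha\le\alpha_1,
\]
and the infimum is not attained when $0<\alpha<\alpha_1$.
\end{theorem}

In the plane, $\alpha_1\simeq20.11$ cannot be replaced by any number above $\alpha_*$, because there the disk has $\Lambda<\alpha/2$. The nearest earlier estimate is Savo's comparison with an interval whose half-length is the inradius \cite{Sa}. It yields $\Lambda\ge\alpha/n$ only up to a factor less than $1$, which tends to $1$ as $\alpha\to0$.

\subsection*{Large parameters}

\begin{theorem}[Minimality of the ball for large parameters]\label{large}
For each $n\ge2$ there is a finite number $\alpha_0(n)$ such that, whenever $\alpha\ge\alpha_0(n)$, the ball is the unique minimizer of $\Lambda(\Omega;\alpha)$ among bounded convex domains in $\R^n$.
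\end{theorem}

For these parameters the theorem strengthens the Bossel--Daners inequality on convex domains. It does not follow from the quantitative form of that inequality \cite{BFNT}, whose gain is the squared Fraenkel asymmetry and cannot pay for a loss proportional to the excess perimeter. Our proof uses compactness and gives no numerical value for $\alpha_0(n)$.

\subsection*{Intermediate parameters}

\begin{theorem}[Comparison with a ball at a reduced parameter]\label{all}
Let $\Omega\subset\R^n$ be a bounded convex domain.

\noindent(i) $\Lambda(\Omega;\alpha)>\Lambda(\B;\alpha/n)$ for all $\alpha>0$. The statement becomes false if $1/n$ is replaced by a larger constant.

\noindent(ii) If $n=2$ then $\Lambda(\Omega;\alpha)\ge\Lambda(\D;\alpha-2\pi)$ for all $\alpha>2\pi$.
\end{theorem}

\begin{corollary}[The planar infimum to within $7/8$]\label{seven}
For every $\alpha>0$,
\[
\tfrac78\min\{\alpha/2,\Lambda(\D;\alpha)\}\le\M_2(\alpha)\le\min\{\alpha/2,\Lambda(\D;\alpha)\}.
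\]
\end{corollary}

\begin{conjecture}[A single transition]
The right-hand inequality in Corollary~\ref{seven} is an equality for every $\alpha>0$.
\end{conjecture}

Theorems \ref{small} and \ref{large} prove this except when $32\pi/5<\alpha<\alpha_0(2)$. It remains open on that bounded interval.

\section{\bf Analytic and geometric lemmas}\label{lemmas}

\subsection*{The interval}
For $t>0$ define
\begin{align*}
F(t)&=x\cot x, &&\text{where }t=x\tan x,\quad 0<x<\pi/2,\\
K(t)&=\coth^2x-x^{-1}\coth x, &&\text{where }t=x\tanh x,\quad x>0.
\end{align*}
The eigenfunctions $\cos(x\xi/w)$ and $\cosh(x\xi/w)$ on the interval $|\xi|<w$ give
\begin{equation}\label{interval}
\lambda_1\big((-w,w);\beta\big)=
\begin{cases}
(\beta/w)F(\beta w),&\beta>0,\\
\beta/w-\beta^2K(|\beta|w),&\beta<0.
\end{cases}
\end{equation}
Clearly $F$ is strictly decreasing. Two further facts come from \cite{L}. Lemma 4.9(i) there says that $(1-t/c)F(t)$ is convex for each $c>0$, and so $F$ is convex. Lemma 4.7(i) says that $(\coth x-x/\sinh^2x)/(2x)=(1-K)/2$ decreases from $1/3$ to $0$, and so $K$ increases from $1/3$ to $1$.

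\begin{lemma}[Tangent inequality]\label{tangent}
The function $k(z)=K(e^z)$ satisfies
\[
k(z+s)\le k(z)+k'(z)s+2k(z)(e^{-s}-1+s),\qquad z,s\in\R.
\]
\end{lemma}

\begin{proof}
Write $e^z=x\tanh x$, $y=2x$, $\sigma=y/\sinh y$ and $\eta=1/(1+\sigma)<1$. Then $dx/dz=x\eta$, $k=x^2e^{-2z}-e^{-z}$ and $1-k=(1-\sigma)e^{-z}$. Differentiating with respect to $z$ gives
\[
k'=(1+k)\eta-2k,\qquad \eta'=\frac{\sigma^2\cosh y-\sigma}{(1+\sigma)^3}\ge0.
\]
Since $\sinh y+5y\ge y^3/6+6y\ge2y^2$, we have $2\sigma y\le1+5\sigma$. Using $\cosh y\le\sinh y+1$,
\[
2(\sigma^2\cosh y-\sigma)\le2\sigma y+2\sigma^2-2\sigma\le(1+\sigma)^3.
\]
Thus $0\le\eta'\le1/2$.

Fix $z$ and let $f(s)=k(z+s)-k(z)-k'(z)s$. Then
\[
f'(s)=\big(1+k(z)\big)\big(\eta(z+s)-\eta(z)\big)-\big(2-\eta(z+s)\big)\big(k(z+s)-k(z)\big),
\]
and $1+k(z)\le4k(z)$. For $s\ge0$ we have $k(z+s)-k(z)\ge\max(f(s),0)$. Hence $f'+f\le2k(z)s$, which integrates to the claim. For $s\le0$ we have $f'(s)\ge2k(z)s$, and so $f(s)\le k(z)s^2\le2k(z)(e^{-s}-1+s)$.
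\end{proof}

\subsection*{Level sets}
From now on $\Omega$ is a bounded convex domain. Write $P(E)$ for the perimeter of $E$ in $\R^n$. A \emph{profile} for $\Omega$ is a positive Borel function $I$ on $(0,V]$ such that $P(E)\ge I(|E|)$ for all $E\subset\Omega$ of positive measure. The next lemma is a form of the method of Bossel and Daners \cite{B,D,BD}.

\begin{lemma}[Level set bound]\label{level}
Let $\beta>0$, let $I$ be a profile, and let $\Phi:(0,V]\to[0,\beta]$ be a Borel function. If
\[
\Phi(a)I(a)\ge\int_0^a(\lambda+\Phi^2)\,da',\qquad0<a\le V,
\]
then $\lambda_1(\Omega;\beta)\ge\lambda$.
\end{lemma}

\begin{proof}
Let $u>0$ be the first eigenfunction, $E_t=\{u>t\}$ and $a(t)=|E_t|$. Put $\Phi(0)=0$ and $\phi=\Phi(a(u))$. Since $u$ is analytic and nonconstant, its level sets have measure zero, and so $\int_{E_t}(\lambda+\phi^2)\,dx=\int_0^{a(t)}(\lambda+\Phi^2)\,da'$.

Let $H(t)=\int_0^t2s\Phi(a(s))\,ds\le\beta t^2$. Apply the coarea formula to $H(u)$, extended by zero outside $\Omega$:
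\begin{align*}
\int_\Omega2\phi u|\nabla u|+\beta\int_{\partial\Omega}u^2
&\ge\int_0^\infty2t\Phi(a(t))P(E_t)\,dt\\
&\ge\int_0^\infty2t\int_{E_t}(\lambda+\phi^2)\,dx\,dt=\int_\Omega(\lambda+\phi^2)u^2.
\end{align*}
Now use $2\phi u|\nabla u|\le|\nabla u|^2+\phi^2u^2$.
\end{proof}

Let $h=\inf_{E\subset\Omega}P(E)/|E|$ be the Cheeger constant. Taking $I(a)=ha$ and $\Phi$ constant gives the known Cheeger-type bound
\begin{equation}\label{cheeger}
\lambda_1(\Omega;\beta)\ge\phi(h-\phi),\qquad0\le\phi\le\beta.
\end{equation}

Write $\mu(b)=\lambda_1(\B;b)$, and let $\mu_\infty$ be the first Dirichlet eigenvalue of $\B$. We use the classical formulas \cite[Chapter XV]{W}
\begin{equation}\label{bessel}
\begin{gathered}
\frac{J_{\nu+1}(x)}{J_\nu(x)}=\sum_i\frac{2x}{j_{\nu,i}^2-x^2},\\
\sum_ij_{0,i}^{-2}=\frac14,\qquad\sum_ij_{0,i}^{-4}=\frac1{32},\qquad\sum_ij_{1,i}^{-2}=\frac18.
\end{gathered}
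\end{equation}
For $0<k^2<\mu_\infty$ and $0<r\le1$, put
\[
\varphi(r)=k\frac{J_{n/2}(kr)}{J_{n/2-1}(kr)},\qquad\psi(\omega r^n)=n\omega r^{n-1}\varphi(r).
\]
Here $\varphi=-U'/U$ for the regular radial solution of $-\Delta U=k^2U$, and so $k^2=\mu(\varphi(1))$. The function $\varphi$ increases by \eqref{bessel}. The equation for $U$ gives
\begin{equation}\label{riccati}
\psi(0)=0,\qquad\psi'(a)=k^2+\varphi(r)^2\quad\text{at }a=\omega r^n.
\end{equation}
In particular $\psi$ is convex.

\begin{lemma}[Comparison with the ball]\label{compare}
If $V=\omega$ and $\psi\le\beta I$ for some profile $I$, then $\lambda_1(\Omega;\beta)\ge k^2$.
\end{lemma}

\begin{proof}
By the isoperimetric inequality we may increase $I$ so that $I(\omega r^n)\ge n\omega r^{n-1}$. Then $\Phi=\psi/I\le\min(\beta,\varphi)$, and Lemma~\ref{level} applies by \eqref{riccati}.
\end{proof}

\subsection*{Convex geometry}
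For a convex domain $C$, let $C_t$ be the set of its points at distance more than $t$ from the boundary. Standard facts about convex bodies are taken from \cite{Sc}.

\begin{lemma}[Cheeger constant]\label{hlemma}
If $V=\omega$ and $q=S/(n\omega)$, then $h>q+1/(2q)$.
\end{lemma}

\begin{proof}
We have $q\ge1$ by the isoperimetric inequality. The inradius of $\Omega$ is at most $nV/S=1/q$. By Alter and Caselles \cite{AC}, the infimum defining $h$ is attained by a convex set $C\subset\Omega$. It satisfies $P(C)\le S\le n\omega q^{n-1}$. When $C_t$ is nonempty, $C_t+t\B\subset C$, and the Brunn--Minkowski inequality for surface area gives
\[
P(C_t)^{1/(n-1)}+t(n\omega)^{1/(n-1)}\le P(C)^{1/(n-1)}.
\]
Hence $P(C_t)\le P(C)(1-t/q)$. Integrating over $0<t<1/q$ yields $|C|\le P(C)q^{-1}\big(1-1/(2q^2)\big)$, which implies the claim.
\end{proof}

The isoperimetric problem inside a convex planar domain was solved by Stredulinsky and Ziemer \cite{SZ}. We need a bound that involves only $A$ and $L$, and prove it directly.

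\begin{lemma}[Planar profile]\label{profile}
Let $n=2$ and $0<\rho\le\rho_0=2A/L$. Every $E\subset\Omega$ of area $a$ satisfies
\[
\rho P(E)\ge a+\min(a,\pi\rho^2)-A(1-\rho/\rho_0)^2.
\]
\end{lemma}

\begin{proof}
By Brunn--Minkowski, $|\Omega_t|^{1/2}$ is concave while it is positive. Its slope at $t=0$ is $-\sqrt A/\rho_0$. Thus $|\Omega_\rho|\le A(1-\rho/\rho_0)^2$, and it suffices to prove the inequality with $|\Omega_\rho|$ as the last term.

By approximation we may suppose $E$ is polygonal. Replace its components by their convex hulls, and repeatedly replace two hulls that meet by the hull of their union. Perimeter does not increase and area does not decrease. So we may suppose $E$ is a finite union of disjoint convex pieces $C$.

If $|C|<\pi\rho^2$, the isoperimetric inequality gives $\rho P(C)\ge2|C|$. If $|C|\ge\pi\rho^2$, then
\[
\rho P(C)\ge|C|+\pi\rho^2-|C_\rho|.
\]
Indeed, when $\rho$ is at most the inradius of $C$, this follows by integrating $P(C_t)\le P(C)-2\pi t$. Otherwise $\rho$ lies between the inradius and the circumradius, and it is Bonnesen's inequality. Sum over the pieces, noting that the sets $C_\rho$ are disjoint subsets of $\Omega_\rho$.
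\end{proof}

\subsection*{Domains near the ball}
Let $\|\cdot\|$ be the norm of $L^2(\partial\B)$, and let $\Pi$ be the projection in that space onto spherical harmonics of degree at most $1$. In the next lemma the first estimate is of the kind used by Fuglede \cite{F}. The second follows from a pointwise bound in the spirit of Maz'ya and Shaposhnikova \cite{MS}.

\begin{lemma}[Interpolation under convexity]\label{interp}
If $\{r\theta:\theta\in\partial\B,\ 0\le r<1+g(\theta)\}$ is convex and $\|g\|_\infty\le1/2$, then
\[
\|\nabla g\|_\infty^2\le C\|g\|_\infty,\qquad\int_{\partial\B}|\nabla g|^4\le C\|g\|^2,
\]
where $C$ depends only on $n$.
\end{lemma}

\begin{proof}
It suffices to prove the estimates for $f=(1+g)^{-1}-1$. Along each great circle, convexity gives $f''\ge-(1+f)\ge-2$ as distributions. If $f'(s)=p>0$, then $f'\ge p/2$ on $(s,s+p/4)$, and so the mean of $|f|$ over that interval is at least $p^2/32$. If $p<0$, use the interval to the left of $s$. Thus $(f')^2\le32Mf$ almost everywhere, where $M$ is the uncentered Hardy--Littlewood maximal operator on the circle. The first estimate follows at once. For the second, use the $L^2$-boundedness of $M$ and average over great circles.
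\end{proof}

\begin{lemma}[Coercivity]\label{coercive}
There are constants $c,C>0$, depending only on $n$, such that
\[
\mathcal A(v):=\int_\B(|\nabla v|^2-\mu_\infty v^2)+(n-1)\|v\|^2\ge c\|v\|_{H^1(\B)}^2-C\|\Pi v\|^2
\]
for all $v\in H^1(\B)$ with $\int_\B v=0$.
\end{lemma}

\begin{proof}
First suppose $\Pi v=0$ and $v\ne0$. We show $\mathcal A(v)>0$. The form splits over spherical harmonics. The part of degree at most $1$ lies in $H_0^1(\B)$ and has mean zero. So, unless it vanishes, it is not a multiple of the Dirichlet ground state $U_\infty>0$, and it contributes positively.

Next, $p=-U_\infty'$ is positive on $(0,1]$, solves the radial equation of degree $1$, and satisfies $p'(1)+(n-1)p(1)=0$. Picone's identity therefore gives
\[
\int_0^1\Big((f')^2+\frac{n-1}{r^2}f^2-\mu_\infty f^2\Big)r^{n-1}\,dr+(n-1)f(1)^2\ge0.
\]
In degree $\ell\ge2$ the coefficient of $f^2/r^2$ is $\ell(\ell+n-2)>n-1$. Hence those components also contribute positively.

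If the lemma failed, there would be mean-zero functions with $\|v_i\|_{H^1}=1$ and $\mathcal A(v_i)+i\|\Pi v_i\|^2\le1/i$. A weak limit $v$ has $\Pi v=0$ and $\mathcal A(v)\le0$, so $v=0$. Compactness of the Sobolev and trace embeddings then gives $\mathcal A(v_i)\to1$ along the subsequence, a contradiction.
\end{proof}

\section{\bf Proofs of main theorems}\label{proofs}

\begin{proof}[\bf Proof of Theorem~\ref{box}]
Normalize $V=1$, and let the edges have lengths $u_j$, with $\prod u_j=1$. Put $q=\frac1n\sum1/u_j$. Then $S=2nq$, and $q\ge1$ with equality only for the cube. Let $t=|\alpha|/(4n)$. The eigenvalue of the box is the sum of the eigenvalues \eqref{interval} of its edges, with $\beta=\alpha/S$ and $w=u_j/2$. Note that $|\beta|u_j/2=tu_j/q$.

Suppose $\alpha>0$. The weights $1/(nqu_j)$ sum to $1$, and so Jensen's inequality gives
\[
\Lambda(\mathcal B;\alpha)=\alpha\sum_j\frac{F(tu_j/q)}{nqu_j}\ge\alpha F(t/q^2)\ge\alpha F(t).
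\]
The right side is the value for the cube, and the last inequality is strict if $q>1$.

Suppose $\alpha<0$. Then
\[
\Lambda(\mathcal B;\alpha)=\alpha-\frac{\alpha^2}{4n^2q^2}\sum_jK(tu_j/q).
\]
Apply Lemma~\ref{tangent} with $z=\log t$ and $s=\log u_j$. Since $K$ increases and $\sum\log u_j=0$,
\[
\sum_jK(tu_j/q)\le\sum_jK(tu_j)\le nK(t)(2q-1)\le nK(t)q^2.
\]
The last inequality is strict if $q>1$, while equality holds throughout for the cube.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{pure}]
When $V=1$, the quantity equals $\Lambda(\mathcal B;\alpha')$ with $\alpha'=\alpha S^{(n-2)/(n-1)}$. If $\alpha>0$ then $\alpha'$ is smallest for the cube. The claim follows from Theorem~\ref{box}, since $\Lambda$ increases with the parameter. If $\alpha<0$ and $n\ge3$, a constant trial function gives $\Lambda(\mathcal B;\alpha')\le\alpha'$, which tends to $-\infty$ as $S\to\infty$.
\end{proof}

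\begin{proof}[\bf Proof of Theorem~\ref{cones}]
Let $d(x')=1-|x'|$ on the unit ball of $\R^{n-1}$, and let $\Omega_\e=\{(x',x_n):|x_n|<\e d(x')\}$. This double cone has $V=O(\e)$ and $V/S=\e/(n\sqrt{1+\e^2})$. A smooth trial function $f(x')$ gives
\[
\Lambda(\Omega_\e;\alpha)\le V^{2/n}\frac{\int d\,|\nabla f|^2\,dx'}{\int d\,f^2\,dx'}+\frac\alpha n\,\frac{\int f^2\,dx'}{\int d\,f^2\,dx'}.
\]
Let $\e\to0$. Then concentrate $f$ near $x'=0$ if $\alpha>0$, and near $|x'|=1$ if $\alpha<0$. This proves the assertions about $\M_n$.

For the disk with $\alpha>0$ we have $\Lambda(\D;\alpha)=\pi k^2$, where $\alpha=2\pi kJ_1(k)/J_0(k)$ and $0<k<j_{0,1}$. Hence $\Lambda(\D;\alpha)-\alpha/2$ has the sign of $kJ_0(k)-J_1(k)=kJ_1'(k)$. It is positive exactly when $k<j_{1,1}'$, that is, when $\alpha<\alpha_*$.
\end{proof}

Except in the planar case of Theorem~\ref{small}, the remaining proofs use the normalization
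\begin{equation}\label{normal}
V=\omega,\qquad q=\frac S{n\omega}\ge1,\qquad b=\frac\alpha{n\omega^{2/n}},\qquad\beta=\frac bq.
\end{equation}
The quantities $\Lambda(\Omega;\alpha)$, $\Lambda(\B;\alpha)$ and $\alpha/n$ are then $\omega^{2/n}$ times $\lambda_1(\Omega;\beta)$, $\mu(b)$ and $b$, respectively.

\begin{proof}[\bf Proof of Theorem~\ref{small}]
By Theorem~\ref{cones} only the lower bound is needed. The ratio $\Lambda(\Omega;\alpha)/\alpha$ is strictly decreasing for $\alpha>0$. To see this, use the nonconstant eigenfunction at one parameter as a trial function at a larger one. So it suffices to prove $\Lambda\ge\alpha/n$ at $\alpha=\alpha_1$.

If $n\ge3$ then $b=1/2$ and $\beta=1/(2q)$. By \eqref{cheeger} and Lemma~\ref{hlemma}, $\lambda_1(\Omega;\beta)\ge\beta(h-\beta)>\beta q=b$, as required.

Now let $n=2$. Rescale so that $L=2A$. By the isoperimetric inequality, $A=\pi(1+\kappa)$ with $\kappa\ge0$. The Robin parameter is $\beta=c/(1+\kappa)$ with $c=16/5$, and we must show $\lambda_1(\Omega;\beta)\ge\beta$. We construct $\Phi$ for Lemma~\ref{level} with $\lambda=\beta$.

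\smallskip
Step 1: areas $a=\pi r^2\le\pi$. Take $I=2\pi r$ and $\Phi=\varphi(r)$, with $k^2=\beta$. By \eqref{riccati}, the condition in Lemma~\ref{level} holds with equality. By \eqref{bessel} and $j_{0,1}^2>16/3$,
\[
\frac{\varphi(1)}\beta=\sum_i\frac2{j_{0,i}^2-\beta}\le\frac12+\frac\beta{16-3\beta}=1-\zeta,
\qquad\text{where }\zeta=\frac{16-5\beta}{2(16-3\beta)}\in[0,\tfrac12).
\]
Thus $\Phi\le\beta$ in this range, and $\int_0^\pi(\beta+\Phi^2)\le2\pi\beta(1-\zeta)$. If $\kappa=0$ we are done.

\smallskip
Step 2: areas $a=\pi\big(1+\kappa(2t-t^2)\big)$ with $0<t\le1$. Lemma~\ref{profile} with $\rho=1-t$ allows the choice $I=2\pi(1+\kappa t)$; at $t=1$ this equals $L$. Put
\[
T=\frac\beta{1+\beta},\qquad\sigma=(1-t/T)_+,\qquad z=\frac{\zeta\sigma^2}{1+\kappa t},\qquad\Phi=\beta(1-z).
\]
Then $0\le\Phi\le\beta$. Since $da=2\pi\kappa(1-t)\,dt$, we find that $\Phi I-\int_0^a(\beta+\Phi^2)\ge2\pi\beta G(t)$, where
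\[
G(t)=\zeta(1-\sigma^2)+\kappa\int_0^t\big[(1+\beta)(t'-T)+\beta(1-t')z(2-z)\big]\,dt'.
\]
This function increases for $t\ge T$, and so we need only show $G\ge0$ for $t\le T$.

Let $\tau=\kappa T=(c-\beta)/(1+\beta)$. Substituting $t'=T(1-s)$ and using $z\le\zeta$ gives
\[
G\ge(1-\sigma^2)\Big(\zeta-\frac{\tau\beta}2\Big)+\tau\beta\zeta(2-\zeta)\int_\sigma^1f(s)\,ds,
\qquad f(s)=\frac{s^2(1-T+Ts)}{1+\tau(1-s)}.
\]
Because $f(s)/s$ increases, $\int_\sigma^1f\ge(1-\sigma^2)\int_0^1f$. The weight $s^2(1-T+Ts)$ has mass $(4-T)/12$, and the mean of $1-s$ against it is at most $1/4$. Jensen's inequality therefore gives
\[
\int_0^1f\ge\frac{4-T}{3(4+\tau)}=\frac{5(4+3\beta)}{9(12+5\beta)}.
\]
Consequently $G$ is at least $\tau\beta(1-\sigma^2)$ times
\[
\frac{5(1+\beta)}{2\beta(16-3\beta)}-\frac12+\frac{5(16-5\beta)(48-7\beta)(4+3\beta)}{36(16-3\beta)^2(12+5\beta)}
=\frac{p(\beta)}{36\beta(16-3\beta)^2(12+5\beta)},
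\]
where, writing $x=\beta-2\in[-2,6/5]$,
\begin{align*}
p(\beta)&=17280-18696\beta+4786\beta^2+766\beta^3-285\beta^4\\
&=600+520x+x^2(2542-1514x-285x^2).
\end{align*}
The expression in parentheses is concave and exceeds $300$ at both endpoints. Hence $p(\beta)\ge600+520x+300x^2>0$, and Lemma~\ref{level} completes the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{large}]
Suppose the theorem fails. With the normalization \eqref{normal}, there is then a sequence $b\to\infty$ and a sequence of convex domains $\Omega$, not balls, such that
\[
\lambda_1(\Omega;\beta)\le\mu:=\mu(b)<\mu_\infty.
\]
Place their barycenters at the origin. We suppress the index of the sequence, and all implied constants depend only on $n$.

\smallskip
Step 1: convergence to the ball. Apply \eqref{cheeger} with $\phi=\min(\beta,q/2)$ and $h\ge q$. It gives $\mu_\infty\ge\min(b/2,q^2/4)$. Hence $q$ is bounded and $\beta\to\infty$. The inradius is at least $V/S$, and so is bounded below; since the volume is fixed, the diameters are bounded. By Blaschke's theorem we may assume $\Omega$ converges to a convex domain $\Omega_\infty$ with volume $\omega$ and barycenter $0$.

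Fix $t>1$, and let $f>0$ be the Dirichlet ground state of $t\Omega_\infty$. Eventually $\overline\Omega$ lies in a fixed compact subset of $t\Omega_\infty$, on which $|\nabla f|\le\beta f$. Picone's identity then gives $\lambda_1(\Omega;\beta)\ge t^{-2}\lambda_1^{\rm Dir}(\Omega_\infty)$. Letting $t\to1$ shows $\lambda_1^{\rm Dir}(\Omega_\infty)\le\mu_\infty$. Thus $\Omega_\infty=\B$, by the equality case of the Faber--Krahn theorem.

Write $R=1+g$ for the radial function of $\Omega$, so that $g\not\equiv0$ and $\|g\|_\infty\to0$. Put
\[
W=\big(1+|\nabla g|^2/R^2\big)^{1/2},\qquad s=(R^n-1)/n=g+O(g^2).
\]
The surface element is $dS=R^{n-1}W\,d\theta$. Lemma~\ref{interp} gives $\|\nabla g\|_\infty\to0$ and
\begin{equation}\label{W}
\|W-1\|=O(\|g\|).
\end{equation}
The volume and barycenter conditions say that $\int s\,d\theta=0$ and $\int R^{n+1}\theta\,d\theta=0$. Hence $\|\Pi g\|=O(\|g\|^2)$. Also,
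\begin{equation}\label{q}
q-1=\frac1{n\omega}\int(W-1)\,d\theta+O(\|g\|^2)=O(\|g\|).
\end{equation}

\smallskip
Step 2: completing the square. Let $U$ be the regular radial solution of $-\Delta U=\mu U$ in $\R^n$ with $U'(1)=-1$. Then
\[
U(1)=1/b,\qquad U''(1)=n-1-\mu/b.
\]
As $b\to\infty$, $U$ converges smoothly on compact sets to a Dirichlet ground state of $\B$, continued to $\R^n$.

The map $X(x)=R(x/|x|)x$ takes $\B$ onto $\Omega$, and its derivative tends uniformly to the identity. In particular $\int_\B U\circ X>0$ eventually. So we may normalize the positive first eigenfunction $u$ of $\Omega$ in such a way that $w=u-U$ and $v=w\circ X$ satisfy $\int_\B v=0$.

On $\partial\Omega$, put $N=-\partial U/\partial\nu$ and $z=N/\beta-U$. Green's formula gives
\begin{equation}\label{square}
\begin{split}
0&\ge\int_\Omega(|\nabla u|^2-\mu u^2)+\beta\int_{\partial\Omega}u^2\\
&=\int_\Omega(|\nabla w|^2-\mu w^2)+\beta\int_{\partial\Omega}(w-z)^2-\int_{\partial\Omega}Nz.
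\end{split}
\end{equation}

\smallskip
Step 3: the last term. As functions on the sphere, $N=-U'(R)/W$ and
\[
z=-\frac{qU'(R)}{bW}-U(R)=g+O(g^2)+\frac1b\,O\big(|g|+(W-1)+(q-1)\big).
\]
By \eqref{W} and \eqref{q},
\begin{equation}\label{z}
\|z-g\|=o(\|g\|),\qquad\text{and so}\qquad\|\Pi z\|=o(\|g\|).
\end{equation}
Next,
\[
\int_{\partial\Omega}Nz=\frac qb\int\frac{R^{n-1}U'(R)^2}W\,d\theta+\int R^{n-1}U(R)U'(R)\,d\theta.
\]
The first integrand is $1+c_bs-(W-1)+O(g^2+(W-1)^2)$, for a constant $c_b$. By \eqref{W}, \eqref{q} and $\int s=0$, the first term therefore equals
\[
\frac{n\omega}b\,q\big(2-q+O(\|g\|^2)\big)=\frac{n\omega}b+O(\|g\|^2/b).
\]
Regard the second integrand as a function of $s$. Its value at $s=0$ is $-1/b$, and its derivative is $U'(R)^2-\mu U(R)^2$. Its second derivative at $s=0$ is thus $-2(n-1)+4\mu/b$. Taylor's formula and $\int s=0$ now yield
\begin{equation}\label{gain}
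-\int_{\partial\Omega}Nz=\big(n-1+o(1)\big)\|g\|^2.
\end{equation}

\smallskip
Step 4: the other two terms. Changing variables by $X$ gives
\[
\int_\Omega(|\nabla w|^2-\mu w^2)=\int_\B(|\nabla v|^2-\mu_\infty v^2)+o(1)\|v\|^2_{H^1(\B)}.
\]
By Lemma~\ref{coercive} and the trace inequality, this is eventually at least $-(n-1-2\gamma)\|v\|^2-C\|\Pi v\|^2$, for a fixed $\gamma\in(0,1/2)$. Write $v=z+(v-z)$ on the sphere, and use Young's inequality and $dS\ge\frac12d\theta$. The first two terms in the last line of \eqref{square} then sum to at least
\[
-(n-1-\gamma)\|z\|^2-2C\|\Pi z\|^2+(\beta/2-C')\|v-z\|^2,
\]
with $C'$ fixed. The last coefficient is eventually positive. Combining this with \eqref{z} and \eqref{gain}, we deduce from \eqref{square} that $0\ge(\gamma+o(1))\|g\|^2$. This contradicts $g\not\equiv0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{all}]
(i) Choose $k$ so that $\varphi(1)=\beta h/n$. Convexity of $\psi$ gives $\psi(a)\le a\psi(\omega)/\omega=\beta ha$. Lemma~\ref{compare} with $I(a)=ha$, together with $h>q$, shows that
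\[
\lambda_1(\Omega;\beta)\ge\mu(\beta h/n)>\mu(b/n).
\]
For optimality, note that $\Lambda(\B;c\alpha)\sim c\alpha$ as $\alpha\to0$, whereas $\M_n(\alpha)\le\alpha/n$.

(ii) Here $A=\pi$ and $b>1$. Lemma~\ref{profile} with $\rho=\rho_0\sqrt{1-a/\pi}$ shows that $I(a)=L(1-\sqrt{1-a/\pi})$ is a profile. Choose $k$ so that $\varphi(1)=b-1$, and put $\chi=r\varphi(r)\le b-1$. The condition $\psi\le\beta I$ reads $\chi\le b(1-\sqrt{1-r^2})$, or equivalently
\begin{equation}\label{chi}
\chi(2b-\chi)\le b^2r^2.
\end{equation}
Let $x=kr$, so that $\chi=xJ_1(x)/J_0(x)$. From $J_0=2J_1/x-J_2$ and \eqref{bessel},
\[
x^2\Big(1+\frac4\chi\Big)=8-8\sum_i\frac{x^4}{j_{1,i}^2(j_{1,i}^2-x^2)}.
\]
The right side decreases in $x$. Comparing with $r=1$ gives $r^2(\chi+4)/\chi\ge(b+3)/(b-1)$. On the other hand,
\[
(2b-\chi)(\chi+4)\le(b+2)^2\le b^2\,\frac{b+3}{b-1}.
\]
These two inequalities prove \eqref{chi}. Lemma~\ref{compare} now gives $\lambda_1(\Omega;\beta)\ge\mu(b-1)$.
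\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{seven}]
The upper bound follows from Theorem~\ref{cones} and the definition of $\M_2$. For the lower bound, Theorem~\ref{small} covers $b\le16/5$. The first roots of $kJ_1(k)/J_0(k)=3$ and $4$ are approximately $1.7887$ and $1.9081$, and so $\mu(3)>3.19$ and $\mu(4)<3.645$.

If $16/5\le b\le4$ then, by monotonicity in the parameter, $\lambda_1(\Omega;\beta)\ge16/5>\frac78\mu(4)\ge\frac78\mu(b)$. Suppose $b\ge4$. The function $\mu$ is positive and concave, hence log-concave. Theorem~\ref{all}(ii) therefore gives
\[
\lambda_1(\Omega;\beta)\ge\mu(b-1)\ge\frac{\mu(3)}{\mu(4)}\,\mu(b)>\frac78\mu(b).\qedhere
\]
\end{proof}

\end{document}
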